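\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{Local edge-connectivity and optimal Lin--Lu--Yau curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Liu and Xia proved that a connected graph with non-negative Lin--Lu--Yau curvature has edge-connectivity equal to its minimum degree $\delta$, apart from an explicit list of infinite graphs. We strengthen this theorem in two ways without enlarging the list. First, for every $k$, any two vertices of the $k$-core are joined by $k$ edge-disjoint paths. Second, their classification remains valid when the curvature is only assumed to exceed $-1/(2\delta-1)$, and this constant is optimal. In fact, we find the optimal curvature bound for every value of the edge-connectivity below $\delta$. The first result rests on a structure theorem for arbitrary cuts: under non-negative curvature, every cut with $n$ edges has a side of bandwidth at most $n$.
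\end{abstract}
\maketitle

\section{Introduction and statement of results}

A lower bound on Ricci curvature is a local condition, but it restricts the bottlenecks that a space can have. For graphs, the Lin--Lu--Yau curvature $\kappa$ \cite{LLY11}, a variant of Ollivier's coarse Ricci curvature \cite{Oll09}, plays the role of Ricci curvature, and bottlenecks are measured by edge cuts. In this paper we study which pairs of vertices a small cut can separate, and how much negative curvature such a cut requires.

All graphs $G=(V,E)$ are simple and locally finite, with at least two vertices. A \emph{cut} is a partition $(X,Y)$ of $V$ into two non-empty \emph{sides} such that the set $E(X,Y)$ of edges between them is finite. Its \emph{size} is $|E(X,Y)|$. The \emph{local edge-connectivity} $k'(u,v)$ is the least size of a cut separating $u$ from $v$. By Menger's theorem, it is the largest number of edge-disjoint paths from $u$ to $v$. The \emph{edge-connectivity} $k'(G)=\min_{u\neq v}k'(u,v)$ is at most the minimum degree $\delta(G)$, and a cut of size $k'(G)$ is a \emph{min-cut}.

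Chen, Liu and You \cite{CLY25} showed that $k'(G)=\delta(G)$ for connected graphs with positive curvature, and asked about finite graphs with non-negative curvature. Liu and Xia answered the question by the following classification. The family $\mathcal E$, which consists of infinite graphs, is recalled in Subsection \ref{sub:list}.

\begin{theorem}[\cite{LX25}]\label{thm:LX}
A connected graph $G$ has non-negative Lin--Lu--Yau curvature and satisfies $k'(G)<\delta(G)$ if and only if $G\in\mathcal E$.
\end{theorem}

This theorem concerns only cuts of size less than $\delta(G)$, so it says little once $G$ has a single vertex of small degree. Our main result removes this restriction. The \emph{$k$-core} of $G$ is the largest set of vertices, finite or infinite, in which every vertex has at least $k$ neighbors.

\begin{theorem}\label{thm:core}
Let $G$ be a connected graph with non-negative Lin--Lu--Yau curvature, and let $k$ be a positive integer. Then
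\[
k'(u,v)\geq k\quad\text{for all distinct vertices $u,v$ of the $k$-core of $G$},
\]
unless $G\in\mathcal E$ and $k=\delta(G)$.
\end{theorem}

For $k=\delta(G)$ the $k$-core is $V$, and we recover the classification in Theorem \ref{thm:LX}. The general case does not follow by restricting to the core, which may even be disconnected (Example \ref{ex:core}).

Our second result weakens the curvature hypothesis of the classification as far as possible.

\begin{theorem}\label{thm:gap}
Let $G$ be a connected graph with minimum degree $\delta$. If
\[
\kappa(x,y)>-\frac1{2\delta-1}\quad\text{for every edge } x\sim y,
\]
then $k'(G)=\delta$ or $G\in\mathcal E$. In particular, $k'(G)=\delta$ if $G$ is finite.
\end{theorem}

The constant is optimal for every $\delta\geq2$. More generally, for integers $1\leq n<\delta$ put
\[
\Phi(n,\delta):=
\begin{cases}
(3n+1)/\delta-2, & \text{if } n<\delta/2,\\
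(n+1)/\delta-1, & \text{if } \delta/2\leq n\leq\delta-2,\\
-1/(2\delta-1), & \text{if } n=\delta-1.
\end{cases}
\]

\begin{theorem}\label{thm:range}
Let $1\leq n<\delta$. Every connected graph $G\notin\mathcal E$ with $k'(G)=n$ and $\delta(G)=\delta$ has an edge of curvature at most $\Phi(n,\delta)$. Moreover, there is a finite connected graph with these parameters whose least edge curvature equals $\Phi(n,\delta)$.
\end{theorem}

The new ingredient behind Theorem \ref{thm:core} applies to cuts of every size, minimal or not.

\begin{theorem}\label{thm:thin}
Let $G$ be a connected graph with non-negative Lin--Lu--Yau curvature, and let $(X,Y)$ be a cut of size $n$. After possibly exchanging $X$ and $Y$, the vertices of $Y$ can be listed as a finite or infinite sequence $y_1,y_2,\dots$ such that
\begin{itemize}
\item[(T1)] $|i-j|\leq n$ whenever $y_i\sim y_j$;
\item[(T2)] each $y_i$ has at most $n$ neighbors in $X\cup\{y_1,\dots,y_{i-1}\}$.
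\end{itemize}
\end{theorem}

Property (T1) says that $Y$ induces a graph of bandwidth at most $n$. By (T1) and (T2), every vertex of $Y$ has degree at most $2n$ in $G$. Writing $d_v$ for the degree of $v$, we obtain a bound for all pairs of vertices.

\begin{corollary}\label{cor:degree}
In a connected graph with non-negative Lin--Lu--Yau curvature, any two distinct vertices satisfy
\[
\tfrac12\min\{d_u,d_v\}\leq k'(u,v)\leq\min\{d_u,d_v\}.
\]
\end{corollary}

Example \ref{ex:core} shows that the factor $\frac12$ is optimal. The same method refines the theorem of Chen, Liu and You by describing the min-cuts themselves.

\begin{theorem}\label{thm:positive}
Let $G$ be a connected graph with positive Lin--Lu--Yau curvature and minimum degree $\delta$. Then every min-cut has a side which is a single vertex, or a clique of $\delta$ vertices of degree $\delta$.
\end{theorem}

We mention some related work. For Bakry--\'Emery curvature, the bound $k'(G)\geq\delta(G)-1$ under non-negative curvature is due to Chen, Koolen and Liu \cite{CKL26}, and the analogue of Theorem \ref{thm:LX} to Chen, Liu and Yang \cite{CLYa26}. Xia \cite{Xia26} studied hypergraphs. Zhou and Zhang \cite{ZZ26} proved $k'(G)\geq\frac32\delta(G)\kappa^{(3)}(G)$ for graphs of diameter at least three, where $\kappa^{(3)}(G)$ is the infimum of the curvature over pairs at distance three. These results concern the global edge-connectivity, and they give no bound from a negative lower bound on the edge curvature. We do not determine how much negative curvature can be allowed in Theorem \ref{thm:core} when $k>\delta(G)$.

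\subsection{The exceptional graphs}\label{sub:list}
A \emph{chain} is a graph whose vertex set is partitioned into cliques $V_i$, $i\in\mathbb Z$, called \emph{layers}, with no edges between $V_i$ and $V_j$ for $|i-j|>1$. Its \emph{links} are the bipartite graphs with parts $V_i,V_{i+1}$ and edge set $E(V_i,V_{i+1})$. We write $mH$ for $m$ disjoint copies of a graph $H$, and $P_4$ for the path on four vertices.

\begin{definition}[\cite{LX25}]\leavevmode
\begin{itemize}
\item[(i)] $\mathcal G_n$ is the set of chains with layers of size $1$ or $n$ and links in $\{K_{1,n},nK_{1,1}\}$.
\item[(ii)] $G_3^*$ is the $4$-regular chain with layers of size $2$ and links $P_4$.
\item[(iii)] $\tilde{\mathcal G}_4\supset\mathcal G_4$ is the set of chains with layers of size $1$, $2$ or $4$ and links in $\{K_{1,4},4K_{1,1},K_{2,2},2K_{1,2}\}$, in which no three consecutive layers have sizes $4,2,4$.
\item[(iv)] $G_4^*$ is the $5$-regular chain with layers of size $4$ in which the edges of each link form a $2K_{1,2}$ with three vertices in each of the two layers.
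\end{itemize}
Put $\mathcal E_3=\mathcal G_3\cup\{G_3^*\}$, $\mathcal E_4=\tilde{\mathcal G}_4\cup\{G_4^*\}$, $\mathcal E_n=\mathcal G_n$ for all other $n\geq1$, and $\mathcal E=\bigcup_n\mathcal E_n$.
\end{definition}

A graph in $\mathcal E_n$ has a cut of size $n$ and minimum degree $n+1$. Its vertices of larger degree are single-vertex layers and are pairwise non-adjacent. Hence its $(n+2)$-core is empty.

\subsection{Strategy of the proofs}
The arguments in \cite{CLY25,LX25} estimate the curvature of edges in a cut, using that their end vertices have large degree. In Theorem \ref{thm:core} the cut may lie far from the core, so this information is not available. Instead we use a version of M\"unch's Laplacian separation principle \cite{Mun23}. It gives a $1$-Lipschitz function $f$ which is superharmonic on one side $Y$, and which drops by exactly $1$ along some edge at each vertex of $Y$. The flux of $f$ through any level in $Y$ is at most the size $n$ of the cut. Every vertex at most one unit above that level uses a full unit of this flux, so there are at most $n$ such vertices. Ordering $Y$ by $f$ then gives Theorem \ref{thm:thin}.

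If a cut of size less than $k$ separates the $k$-core, we take a smallest one and use the equality case of the flux bound to show that all its edges lie in the core. From there we rebuild the graph layer by layer. This last step follows the scheme of \cite{LX25}, but we carry it out with quantitative estimates, so that it also proves Theorem \ref{thm:gap}.

Section \ref{sec:prelim} recalls the curvature. Section \ref{sec:flux} proves Theorem \ref{thm:thin}, and Section \ref{sec:local} contains the estimates for edges in a cut. The remaining theorems are proved in Section \ref{sec:proofs}, and the extremal examples are computed in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

From now on $G$ is connected, $d(\cdot,\cdot)$ is its graph distance, and $S_1(v)$ is the set of neighbors of $v$. The Wasserstein distance of two finitely supported probability measures on $V$ is
\[
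W(\mu,\nu)=\min_\pi\sum_{u,v}\pi(u,v)d(u,v),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Let $\mu_x^\rho$ give mass $\rho$ to $x$ and mass $(1-\rho)/d_x$ to each neighbor of $x$.

\begin{definition}[\cite{LLY11}]
The Lin--Lu--Yau curvature of an edge $x\sim y$ is
\[
\kappa(x,y)=\lim_{\rho\to1}\frac{1-W(\mu_x^\rho,\mu_y^\rho)}{1-\rho}.
\]
The graph has non-negative (positive) curvature if all its edges do.
\end{definition}

By \cite{BCLMP18}, the quotient is constant for $\rho\in[\frac12,1)$. With $\mu_x:=\mu_x^{1/2}$, we thus have
\begin{equation}\label{eq:half}
\kappa(x,y)=2\bigl(1-W(\mu_x,\mu_y)\bigr).
\end{equation}
For $f\colon V\to\mathbb R$ let
\[
\Delta f(x)=\frac1{d_x}\sum_{v\sim x}\bigl(f(v)-f(x)\bigr),\qquad Pf(x)=\sum_v f(v)\mu_x(v)=f(x)+\tfrac12\Delta f(x).
\]
If $f$ is $1$-Lipschitz and $x\sim y$, then $|Pf(y)-Pf(x)|\leq W(\mu_x,\mu_y)=1-\kappa(x,y)/2$. Hence $P$ preserves $1$-Lipschitz functions when the curvature is non-negative. It also follows that, in any graph,
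\begin{equation}\label{eq:test}
\kappa(x,y)\leq\Delta f(x)-\Delta f(y)\quad\text{if $f$ is $1$-Lipschitz, $x\sim y$ and $f(y)=f(x)+1$.}
\end{equation}

For a cut $(X,Y)$, we always denote by $H$ the bipartite graph formed by the edges of $E(X,Y)$ and their end vertices, and we put $A=X\cap V(H)$ and $B=Y\cap V(H)$.

\section{A flux inequality for arbitrary cuts}\label{sec:flux}

In this section $G$ has non-negative curvature and $(X,Y)$ is a cut of size $n$. The first lemma is an edge-cut variant of the Laplacian separation principle \cite[Theorem 5.1]{Mun23}, which concerns vertex separators. The idea of combining the random walk with extremal Lipschitz extensions comes from \cite{HM25,Mun23,LM24}.

\begin{lemma}\label{lem:sep}
There are a $1$-Lipschitz function $f$ on $V$ and a constant $c$ such that
\begin{itemize}
\item[(i)] $\Delta f\geq c$ on $X$ and $\Delta f\leq c$ on $Y$;
\item[(ii)] each $y\in Y$ has a neighbor where $f$ equals $f(y)-1$, and each $x\in X$ has a neighbor where $f$ equals $f(x)+1$;
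\item[(iii)] the sets $\{y\in Y:f(y)\leq t\}$ and $\{x\in X:f(x)\geq t\}$ are finite for all $t\in\mathbb R$.
\end{itemize}
\end{lemma}

\begin{proof}
For a $1$-Lipschitz function $\varphi$ on $V$ define the $1$-Lipschitz functions
\[
T^+\varphi(v)=\inf_{u\in X}\bigl(\varphi(u)+d(u,v)\bigr),\qquad
T^-\varphi(v)=\sup_{u\in Y}\bigl(\varphi(u)-d(u,v)\bigr).
\]
Then $T^+\varphi\geq\varphi$ with equality on $X$, and $T^-\varphi\leq\varphi$ with equality on $Y$. Every path between $X$ and $Y$ meets both $A$ and $B$. So $T^-T^+\varphi$ depends only on $g=\varphi|_A$, and it is the function $\hat g$ given by
\begin{equation}\label{eq:hat}
\hat g(y)=\min_{a\in A}\bigl(g(a)+d(a,y)\bigr)\ \ (y\in Y),\qquad
\hat g(x)=\max_{b\in B}\bigl(\hat g(b)-d(b,x)\bigr)\ \ (x\in X).
\end{equation}
Every $1$-Lipschitz function $g$ on $(A,d)$ extends to one on $V$. Hence $\hat g$ is $1$-Lipschitz and $\hat g\leq g$ on $A$ for all such $g$.

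Fix $a_0\in A$. The $1$-Lipschitz functions on the finite set $A$ that vanish at $a_0$ form a compact convex set, and $g\mapsto(P\hat g)|_A-P\hat g(a_0)$ maps this set continuously into itself. Brouwer's theorem gives a fixed point $g$. Put $f=\hat g$ and $c=2Pf(a_0)$. Then $(Pf)|_A=g+c/2$, so
\[
T^-T^+Pf=f+c/2.
\]
On $Y$ the left-hand side equals $T^+Pf\geq Pf$. On $X$ it is at most $T^+Pf=Pf$. This proves (i).

For $y\in Y$, a minimizer $a$ in \eqref{eq:hat} satisfies $f(y)-f(a)\geq f(y)-g(a)=d(a,y)$. So $f$ increases by $1$ at each step of a shortest path from $a$ to $y$. The same holds along a shortest path from $x\in X$ to a maximizer $b$. This proves (ii). Finally, (iii) follows from \eqref{eq:hat} and local finiteness.
\end{proof}

If $(f,c)$ satisfies (i)--(iii) for $(X,Y)$, then $(-f,-c)$ does so for $(Y,X)$. \emph{We therefore name the sides so that $c\leq0$.} If $c=0$, either side may serve as $Y$.

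A \emph{parent} of $y\in Y$ is a neighbor $v\in V$ with $f(v)=f(y)-1$. A finite, possibly empty, set $U\subset Y$ is \emph{initial} if $f(u)\leq f(w)$ for all $u\in U$ and $w\in Y\setminus U$. For such $U$, the \emph{load} of $w\in Y\setminus U$ is
\[
\ell_U(w):=|S_1(w)\cap X|+\sum_{u\in S_1(w)\cap U}\bigl(f(w)-f(u)\bigr).
\]
Each edge from $w$ to $X\cup U$ makes a non-negative contribution to the load, and an edge to a parent in $X\cup U$ contributes $1$.

\begin{lemma}\label{lem:flux}
Every initial set $U$ satisfies
\begin{equation}\label{eq:flux}
\sum_{w\in Y\setminus U}\ell_U(w)\leq n+\sum_{u\in U}d_u\Delta f(u)\leq n.
\end{equation}
If $U\neq\emptyset$ and the total load equals $n$, then $c=0$, $\Delta f=0$ on $U$, and every neighbor in $X$ of a vertex $u\in U$ is a parent of $u$.
\end{lemma}

\begin{proof}
In $\sum_{u\in U}d_u\Delta f(u)$ the contributions of edges inside $U$ cancel. Since $n=|E(X,U)|+|E(X,Y\setminus U)|$, we obtain
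\[
\sum_{w\in Y\setminus U}\ell_U(w)=n+\sum_{u\in U}d_u\Delta f(u)-\sum_{u\in U}\ \sum_{x\in S_1(u)\cap X}\bigl(1+f(x)-f(u)\bigr).
\]
The terms of the last sum are non-negative, and $\Delta f\leq c\leq0$ on $U$. All assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
By Lemma \ref{lem:sep}(iii), we can list $Y$ in non-decreasing order of $f$. We break ties in the manner of Cuthill and McKee \cite{CM69}: vertices with the same value of $f$ are ordered by the position of their earliest parent, where a parent in $X$ has position $0$. Remaining ties are broken arbitrarily.

Let $y_i\sim y_j$ with $i<j$, and put $U=\{y_1,\dots,y_i\}$. For $i<l\leq j$ we have $f(y_l)\leq f(y_j)\leq f(y_i)+1$. If $f(y_l)<f(y_i)+1$, then every parent of $y_l$ lies in $X\cup U$. Otherwise $f(y_l)=f(y_j)$ and $y_i$ is a parent of $y_j$, so the tie-breaking rule gives $y_l$ a parent in $X\cup U$. Hence
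\begin{equation}\label{eq:T1}
j-i\leq\sum_{w\in Y\setminus U}\ell_U(w)\leq n,
\end{equation}
which is (T1).

For $z\in Y$, now put
\begin{equation}\label{eq:UQ}
U=\{y\in Y:f(y)\leq f(z)-1\},\qquad Q=\{y\in Y:f(z)-1<f(y)\leq f(z)\}.
\end{equation}
Every vertex of $Q$ has a parent in $X\cup U$. Every neighbor of $z$ in $U$ is a parent of $z$, so $\ell_U(z)=|S_1(z)\cap(X\cup U)|$. Therefore
\begin{equation}\label{eq:T2}
|S_1(z)\cap(X\cup U\cup Q)|\leq\ell_U(z)+|Q|-1\leq\sum_{w\in Y\setminus U}\ell_U(w)\leq n.
\end{equation}
All vertices listed before $z$ lie in $U\cup Q$, so (T2) follows.
\end{proof}

\section{Curvature estimates for edges in a cut}\label{sec:local}

Let $(X,Y)$ be a cut of size $n$ in any connected graph. For $v\in V(H)$, let $h_v$ be its degree in $H$. Let $r_v$ be the number of its neighbors in $A$ if $v\in A$, and in $B$ if $v\in B$. Put $p_v=2h_v+r_v$. The next lemma is a form of the estimates in \cite[Sections 3 and 4]{LX25} that keeps the two degrees separate.

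\begin{lemma}\label{lem:edge}
Every edge $xy$ of $H$ satisfies
\begin{equation}\label{eq:edge}
\kappa(x,y)\leq\frac{p_x}{d_x}+\frac{p_y}{d_y}-2.
\end{equation}
Any two distinct vertices $x,x'\in A$ satisfy
\begin{equation}\label{eq:pair}
p_x+p_{x'}\leq2n+2.
\end{equation}
If equality holds in \eqref{eq:pair}, then each of $x,x'$ is adjacent to all other vertices of $A$, and $h_v=1$ for $v\in A\setminus\{x,x'\}$. The same statements hold for $B$.
\end{lemma}

\begin{proof}
Let $g$ take the values $-1,0,1,2$ on $X\setminus A$, $A$, $B$, $Y\setminus B$, respectively. It is $1$-Lipschitz, with $d_x\Delta g(x)=p_x-d_x$ for $x\in A$ and $d_y\Delta g(y)=d_y-p_y$ for $y\in B$. So \eqref{eq:test} gives \eqref{eq:edge}. The rest follows from $h_x+h_{x'}\leq n-(|A|-2)$ and $r_x,r_{x'}\leq|A|-1$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $n\geq2$ be even, and let $V=V^-\sqcup\{u,u'\}\sqcup V^+$ with no edges between $V^-$ and $V^+$. Suppose that $u$ and $u'$ have no common neighbor, that $u$ has $n/2$ neighbors in each of $V^-$ and $V^+$, and that those in $V^+$ form a clique. Put $\varepsilon=1$ if $u\sim u'$ and $\varepsilon=0$ otherwise. Then every $y\in S_1(u)\cap V^+$ satisfies
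\[
\kappa(u,y)\leq\frac{\varepsilon}{n+\varepsilon}+\frac{n/2+1}{d_y}-1.
\]
\end{lemma}

\begin{proof}
Let $g=0$ on $\{u\}\cup(S_1(u')\cap V^-)$ and $g=1$ on $\{u'\}\cup(S_1(u)\cap V^+)$. Let $g=-1$ on the rest of $V^-$ and $g=2$ on the rest of $V^+$. Then $g$ is $1$-Lipschitz, $\Delta g(u)=\varepsilon/(n+\varepsilon)$, and $d_y\Delta g(y)=d_y-n/2-1$. Apply \eqref{eq:test}.
\end{proof}

For the rest of this section we fix a set $F\subset V$ and an integer $n\geq1$ such that
\begin{itemize}
\item[(F1)] every vertex of $F$ has at least $n+1$ neighbors in $F$;
\item[(F2)] $n$ is the least size of a cut both of whose sides meet $F$;
\item[(F3)] every edge of $G$ has curvature greater than $-1/(2n+1)$.
\end{itemize}
A cut of size $n$ both of whose sides meet $F$ is called \emph{$F$-minimal}. We record two consequences of (F1). First,
\begin{equation}\label{eq:closed}
v\in F\ \text{ and }\ d_v=n+1\quad\Longrightarrow\quad S_1(v)\subset F.
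\end{equation}
Second, for $1\leq m\leq n+1$, any $m$ vertices of $F$ send at least $m(n+2-m)>n$ edges to the rest of $F$. Hence
\begin{equation}\label{eq:large}
\text{each side of an $F$-minimal cut contains at least $n+2$ vertices of $F$.}
\end{equation}

\begin{lemma}\label{lem:star}
Let $(X,Y)$ be $F$-minimal. Suppose that $H$ is a star and that some edge of $H$ has both ends in $F$. Then $V(H)\subset F$, the center has degree $2n$, and the leaves form a clique of vertices of degree $n+1$.
\end{lemma}

\begin{proof}
Let $x$ be the center and $y\in F$ a leaf. Moving $x$ to the other side gives a cut of size $d_x-n$, both of whose sides meet $F$ by \eqref{eq:large}. So $d_x\geq2n$. By \eqref{eq:edge},
\[
\kappa(x,y)\leq\Bigl(\frac{2n}{d_x}-1\Bigr)+\Bigl(\frac{2+r_y}{d_y}-1\Bigr),\qquad\text{where } 2+r_y\leq n+1\leq d_y.
\]
The first bracket is zero or at most $-1/(2n+1)$. The second is zero or at most $-1/(n+2)\leq-1/(2n+1)$. By (F3) both vanish, so $d_x=2n$, $d_y=n+1$ and $r_y=n-1$. By \eqref{eq:closed} all leaves lie in $F$, and the argument applies to each of them.
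\end{proof}

\begin{lemma}\label{lem:nonstar}
Let $(X,Y)$ be $F$-minimal. Suppose that $H$ is not a star and that $V(H)\subset F$. Then $A$ and $B$ are cliques of vertices of degree $n+1$, and one of the following holds:
\begin{itemize}
\item[(a)] $|A|=|B|=n$ and $H=nK_{1,1}$;
\item[(b)] $|A|=|B|=2$, and either $n=3$ and $H=P_4$, or $n=4$ and $H=K_{2,2}$;
\item[(c)] $\{|A|,|B|\}=\{2,n\}$, $n\geq4$ is even, and $H=2K_{1,n/2}$;
\item[(d)] $|A|=|B|=3$, $n=4$ and $H=2K_{1,2}$. Some vertex of $Y\setminus B$ of degree $5$ is adjacent to all of $B$, and some vertex of $X\setminus A$ of degree $5$ is adjacent to all of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H$ is bipartite and not a star, it has two disjoint edges. An edge at any further vertex meets at most one of them. So every vertex of $H$ is covered by some pair of disjoint edges.

All vertices of $H$ have degree at least $n+1$ in $G$. By \eqref{eq:edge} and (F3), the integer $p_x+p_y$ is therefore at least $2n+2$ for every edge $xy$ of $H$. For two disjoint edges, this forces equality in \eqref{eq:pair} on both sides. It follows that $A$ and $B$ are cliques, that a vertex with $h_v\geq2$ is covered by \emph{every} pair of disjoint edges, and that
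\begin{equation}\label{eq:sum}
p_x+p_y=2n+2\quad\text{for every edge $xy$ of $H$ that is disjoint from another one.}
\end{equation}

Take such an edge, with $x\in A$. Then $p_y=h_y+(h_y+|B|-1)\leq|A|+n\leq p_x-1+n$, so $p_x\geq(n+3)/2$. If $d_x\geq n+2$, then \eqref{eq:edge} and \eqref{eq:sum} give
\[
\kappa(x,y)\leq-\frac{p_x}{(n+1)(n+2)}\leq-\frac{n+3}{2(n+1)(n+2)}\leq-\frac1{2n+1},
\]
contrary to (F3). By symmetry, all vertices of $H$ have degree $n+1$. Note that $2\leq|A|,|B|\leq n$.

\textbf{Case 1:} $|A|,|B|\in\{2,n\}$. If $|A|=|B|$, then (a) or (b) holds. Otherwise, say $|A|=2<n=|B|$. Then $H$ consists of two disjoint stars centered in $A$, and \eqref{eq:sum} reads $(2h_x+1)+(n+1)=2n+2$ for $x\in A$. This gives (c).

\textbf{Case 2:} one of $|A|,|B|$ lies strictly between $2$ and $n$, say $3\leq m:=|B|<n$. Choose $y^*\in B$ with $h:=h_{y^*}\geq2$. The edges of $H$ that avoid $y^*$ meet pairwise and cover at least two vertices of $B$, so they share a vertex $x\in A$. Thus, in $H$, the vertices of $B\setminus\{y^*\}$ are adjacent only to $x$, and those of $A\setminus\{x\}$ only to $y^*$. Put $\varepsilon=1$ if $x\sim y^*$ and $\varepsilon=0$ otherwise. Then
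\[
n=m-1+h,\qquad|A|=h+1-\varepsilon,\qquad h_x=m-1+\varepsilon.
\]
Let $y\in B\setminus\{y^*\}$. Applying \eqref{eq:sum} to $xy$ yields $h=m-1+\varepsilon=h_x$.

The vertex $y^*$ has $n$ neighbors in $A\cup B$, and hence exactly one neighbor $w\in Y\setminus B$. So the function
\[
g=-1\text{ on }X\setminus\{x\},\quad g=0\text{ on }\{x,y^*\},\quad g=1\text{ on }(B\setminus\{y^*\})\cup\{w\},\quad g=2\text{ elsewhere}
\]
is $1$-Lipschitz. Put $\eta=1$ if $y\sim w$ and $\eta=0$ otherwise. We compute
\begin{align*}
(n+1)\Delta g(x)&=(m-1)-(n+1-h_x)=-1,\\
(n+1)\Delta g(y)&=-2+(n+1-m-\eta)=h-2-\eta.
\end{align*}
By \eqref{eq:test}, $(n+1)\kappa(x,y)\leq1+\eta-h$. Now (F3) forces $h=2$ and $\eta=1$. Hence $m=3$, $\varepsilon=0$, $n=4$, $|A|=3$ and $H=2K_{1,2}$. As $y$ was arbitrary, $w$ is adjacent to all of $B$.

By \eqref{eq:closed} we have $w\in F$, so $d_w\geq5$. If $d_w\geq6$, the same function $g$ gives
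\[
\kappa(y^*,w)\leq\frac15-\frac{d_w-4}{d_w}\leq-\frac2{15}<-\frac19,
\]
contrary to (F3). So $d_w=5$. Since $2<|A|<n$, the argument also applies with the sides exchanged. This proves (d).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the step common to Theorems \ref{thm:core} and \ref{thm:gap}.

\begin{proposition}\label{prop:chain}
Assume \textup{(F1)--(F3)}. If $V(H)\subset F$ for every $F$-minimal cut, then $G\in\mathcal E_n$.
\end{proposition}

\begin{proof}
Every $F$-minimal cut is described by Lemma \ref{lem:star} or Lemma \ref{lem:nonstar}. Call it \emph{special} if it is of type (d), and \emph{ordinary} otherwise. For an ordinary cut $|A|,|B|\in\{1,2,n\}$, while for a special cut neither number lies in this set. Fix an $F$-minimal cut $(X,Y)$.

\textbf{Case 1:} $(X,Y)$ is ordinary. The number of neighbors of $y\in B$ in $Y\setminus B$ is $n$ if $|B|=1$, it is $n-h_y\geq1$ if $|B|=2$, and it is $1$ if $|B|=n$. In each case these numbers are positive and add up to $n$. By \eqref{eq:large}, the cut $(X\cup B,Y\setminus B)$ is $F$-minimal. The end vertices of its edges on the first side form the set $B$, so it is again ordinary.

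Repeating this in both directions, we obtain disjoint cliques $V_i$, $i\in\mathbb Z$, with $V_0=A$ and $V_1=B$, such that all neighbors of $V_i$ lie in $V_{i-1}\cup V_i\cup V_{i+1}$. They cover $V$ because $G$ is connected. Thus $G$ is a chain, and each link is $K_{1,n}$ or of type (a), (b) or (c).

If $n\leq2$, or if no layer has size $2$, then $G\in\mathcal G_n$. Suppose that $n\geq3$ and $|V_i|=2$. The two adjacent layers have size $2$ or $n$. If both had size $n$, then both links would be of type (c), and Lemma \ref{lem:two} would give an edge of curvature at most $(1-n/2)/(n+1)\leq-1/(n+1)$. This contradicts (F3). So sizes $n,2,n$ never occur consecutively, some link is of type (b), and $n\in\{3,4\}$. If $n=4$, then $G\in\tilde{\mathcal G}_4$. If $n=3$, there are no links of type (c), so all layers have size $2$ and $G=G_3^*$.

\textbf{Case 2:} $(X,Y)$ is special. Let $V_1=B\cup\{w\}$, where $w\in Y\setminus B$ is given by (d), and define $V_0\supset A$ likewise. Then $V_1$ is a clique of four vertices of degree $5$. They have $2,1,1,0$ neighbors in $X$, and hence $0,1,1,2$ neighbors in $Y\setminus V_1$. By \eqref{eq:large}, the cut $(X\cup V_1,Y\setminus V_1)$ is $F$-minimal. Its edges have three end vertices on the first side, so it is special. Repeating this in both directions shows that $G=G_4^*$.
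\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Let $F$ be the $k$-core, and suppose that the least size $n$ of a cut separating two vertices of $F$ is less than $k$. Then (F1)--(F3) hold. We show that $V(H)\subset F$ for every $F$-minimal cut $(X,Y)$. Proposition \ref{prop:chain} then gives $G\in\mathcal E_n$. As the $(n+2)$-core of such a graph is empty, it follows that $k=n+1=\delta(G)$.

Take $f$, $c\leq0$ and the list $y_1,y_2,\dots$ from Section \ref{sec:flux}. Let $H_F$ be the set of edges of $H$ with both ends in $F$. By (T1), the first vertex of $F\cap Y$ has at most $n$ neighbors in $F\cap Y$. So $H_F\neq\emptyset$.

\textbf{Case 1:} $H_F$ contains two disjoint edges $xy$ and $x'y'$, with $x,x'\in A$. By \eqref{eq:edge} and \eqref{eq:pair},
\[
4\leq\sum_{v\in\{x,y,x',y'\}}\frac{p_v}{d_v}\leq\frac{p_x+p_{x'}+p_y+p_{y'}}{n+1}\leq4.
\]
Hence $d_x=d_y=n+1$, $A\setminus\{x\}\subset S_1(x)$ and $B\setminus\{y\}\subset S_1(y)$. By \eqref{eq:closed}, $V(H)\subset F$.

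\textbf{Case 2:} all edges of $H_F$ contain a common vertex $x$. By Lemma \ref{lem:star}, it suffices to prove that $H$ is a star.

Let $y_i$ be the first vertex of $(F\cap Y)\setminus\{x\}$. It has no neighbor in $F\cap(X\cup\{y_1,\dots,y_{i-1}\})$ except possibly $x$. So it has at least $n$ later neighbors. By \eqref{eq:T1}, the total load of $\{y_1,\dots,y_i\}$ equals $n$, and Lemma \ref{lem:flux} gives $c=0$. We may therefore exchange the sides if necessary and assume that $x\in X$.

Let $t$ be the minimum of $f$ on $F\cap Y$, and put
\[
Z=\{z\in F\cap Y:f(z)=t\},\qquad Y_0=\{y\in Y:f(y)<t\}.
\]
For $z\in Z$, consider the initial set $U_z=Y_0\cup\{z\}$ and the set
\[
Q_z=\{w\in Y\setminus U_z:\ f(w)<t+1\ \text{ or }\ w\sim z\}.
\]
Every vertex of $Q_z$ has a parent in $X\cup U_z$, so $|Q_z|\leq n$ by \eqref{eq:flux}. On the other hand, $z$ has at least $n+1$ neighbors in $F$, and they all lie in $\{x\}\cup Q_z$. With Lemma \ref{lem:flux}, we conclude that
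\begin{equation}\label{eq:rigid}
z\sim x,\qquad|Q_z|=n,\qquad Q_z\subset F\cap S_1(z),\qquad\Delta f(z)=0,
\end{equation}
and that $\ell_{U_z}$ equals $1$ on $Q_z$ and $0$ elsewhere. If $w\in Q_z$ and $f(w)<t+1$, then $z$ is not a parent of $w$. Hence $1=\ell_{U_z}(w)\geq1+f(w)-t$, and so $w\in Z$. Thus $Q_z$ consists of $Z\setminus\{z\}$ and of the neighbors of $z$ in $Y$ at which $f=t+1$.

Suppose that $Z$ contains two distinct vertices $z,z'$. Since $\ell_{U_{z'}}(z)=1$ and $z\sim x$, the only neighbor of $z$ in $X\cup Y_0$ is $x$, which must be its parent. As $\Delta f(z)=0$, exactly one neighbor of $z$ has $f=t+1$. Hence $|Z|=|Q_z|=n$. By \eqref{eq:rigid}, the $n$ edges of $H$ are those from $x$ to $Z$, and $H$ is a star.

Suppose now that $Z=\{z\}$. Then $f\geq t+1$ on $Y\setminus U_z$, so every edge between $X\cup U_z$ and $Y\setminus U_z$ contributes a positive amount to the load. The $n$ edges from $z$ to $Q_z$ already contribute $n$, so there are no others. Consequently, all edges of the cut $(X\cup Y_0,Y\setminus Y_0)$ contain $z$, and by (T2) there are at most $n$ of them. This cut separates $x$ from $z$, so it is $F$-minimal. It contains the edge $xz$, so Lemma \ref{lem:star} shows that $z$ has $n$ neighbors in $F\cap(X\cup Y_0)$. But $x$ is the only such neighbor. Hence $n=1$, and $H$ is again a star.
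\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose that $n:=k'(G)<\delta$. Then $2n+1\leq2\delta-1$, so (F1)--(F3) hold with $F=V$. Proposition \ref{prop:chain} gives $G\in\mathcal E_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For $n=\delta-1$, the first assertion is Theorem \ref{thm:gap}. For $n\leq\delta-2$ we have
\begin{equation}\label{eq:Phi}
\frac{2n+2}{\delta}-2\leq\Phi(n,\delta)=\frac{2n}{\max\{2n,\delta\}}+\frac{n+1}\delta-2\leq-\frac1\delta.
\end{equation}
Consider a min-cut. If $H$ has two disjoint edges, then by \eqref{eq:pair} one of them, say $xy$, has $p_x+p_y\leq2n+2$. Otherwise $H$ is a star; let $x$ be its center and $y$ a leaf. Then $p_x=2n$ and $p_y\leq n+1$. Moreover, $d_x\geq2n$, since $d_x>n$ and moving $x$ to the other side gives a cut of size $d_x-n$. In both cases, \eqref{eq:edge} and \eqref{eq:Phi} give $\kappa(x,y)\leq\Phi(n,\delta)$.

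Example \ref{ex:range} provides a finite connected graph with minimum degree $\delta$, a cut of size $n$, and least edge curvature $\Phi(n,\delta)$. Since $\Phi(\cdot,\delta)$ is strictly increasing, the first assertion shows that its edge-connectivity is exactly $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $(X,Y)$ be a min-cut, of size $n\leq\delta$. If a side has $m\leq n$ vertices, then
\[
n\geq m(\delta-m+1)=\delta+(m-1)(\delta-m)\geq n.
\]
So $m\in\{1,\delta\}$, and that side is a clique of vertices of degree $\delta$. Assume, for a contradiction, that both sides have more than $n$ vertices. Take $f$ and $c\leq0$ from Section \ref{sec:flux}. By \eqref{eq:test},
\begin{equation}\label{eq:strict}
\Delta f(v)>\Delta f(y)\quad\text{whenever $v$ is a parent of $y$.}
\end{equation}

We first show that $Y$ is finite. Choose a parent for each vertex of $Y$. Following these parents, every vertex reaches the finite set $A$, because $f$ is bounded below on $Y$. If $Y$ were infinite, K\"onig's lemma would give a ray $w_1,w_2,\dots$ in $Y$ with $w_i$ a parent of $w_{i+1}$. Then $\Delta f(w_i)\leq\Delta f(w_2)<0$ for $i\geq2$, and the middle term of \eqref{eq:flux} would be negative for large $U$. This is impossible.

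Let $z$ maximize $f$ on $Y$, and write $Y=U\sqcup Q$ as in \eqref{eq:UQ}. Since $d_z\geq n$, equality holds throughout \eqref{eq:T2}. In particular $|Q|\leq n$, so $U\neq\emptyset$. By Lemma \ref{lem:flux}, $c=0$, $\Delta f=0$ on $U$, and $f$ increases by $1$ along every edge from $X$ to $U$. Each vertex of $Q\setminus\{z\}$ has load $1$, so its only neighbor outside $Q$ is its parent. Hence $f$ also increases by $1$ along every edge from $U$ to $Q$. Summing $d_u\Delta f(u)=0$ over $U$ gives
\[
j:=|E(X,U)|=|E(U,Q)|.
\]
By \eqref{eq:strict}, the parents of vertices of $U$ lie in $X$, so $|U|\leq j$.

As $c=0$, the same reasoning applies to $X$ and $-f$. It gives $X=U'\sqcup Q'$ and $j':=|E(Y,U')|=|E(U',Q')|\geq|U'|$. By \eqref{eq:strict} there is no edge between $U'$ and $U$, so $j+j'\leq n$. By symmetry we may assume $j\leq n/2$. Adding the degrees in $U$ gives
\[
|U|\,(n-|U|+1)\leq2j\leq n.
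\]
Since $1\leq|U|\leq n/2$, this forces $U=\{u\}$ and $j=n/2$. Then $j'\leq n/2$, and likewise $U'=\{u'\}$ and $j'=n/2$. In particular, every edge of the cut contains $u$ or $u'$.

Since $|Y|>n$, we have $|Q|=n$, and so $\ell_U(z)=1$ as well. Each vertex of $Q$ thus has exactly one neighbor outside $Q$, and $Q$ is a clique of vertices of degree $n$. The same holds for $Q'$. Lemma \ref{lem:two}, with $V^-=Q'$, $V^+=Q$ and $\varepsilon=0$, gives an edge of curvature at most $1/n-1/2\leq0$. This is the desired contradiction.
\end{proof}

\appendix
\section{The curvature of the extremal examples}\label{app}

Let $J(m_1,\dots,m_q)$ consist of disjoint cliques $V_1,\dots,V_q$ with $|V_i|=m_i\geq1$, together with all edges between consecutive cliques. Put $V_0=V_{q+1}=\emptyset$, $m_0=m_{q+1}=0$, and
\[
\theta_i=\frac{m_{i+1}-m_{i-1}}{m_{i-1}+m_i+m_{i+1}-1}.
\]
These graphs are finite analogues of the antitrees whose curvature is computed in \cite{CLMP20}. We include the short calculation that we need.

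\begin{lemma}\label{lem:join}
In $J(m_1,\dots,m_q)$, the edges inside each $V_i$ have positive curvature, and the edges between $V_i$ and $V_{i+1}$ have curvature $\theta_i-\theta_{i+1}$.
\end{lemma}

\begin{proof}
For distinct $x,y\in V_i$, the measures $\mu_x$ and $\mu_y$ differ only at $x$ and $y$, so $W(\mu_x,\mu_y)<1$.

Let $x\in V_i$ and $y\in V_{i+1}$. Reversing the order of the cliques if necessary, assume $d_x\geq d_y$. Then $\mu_x-\mu_y$ is non-negative on $V_{i-1}\cup\{x\}$ and non-positive elsewhere. The surplus on $V_{i-1}$ covers the deficit on $V_i\setminus\{x\}$, because
\[
\frac{m_{i-1}+m_i-1}{d_x}\geq\frac{m_i-1}{m_i-1+m_{i+1}}\geq\frac{m_i-1}{d_y}.
\]
So some coupling moves mass only from a clique to a clique of larger index. Let $\iota$ be the $1$-Lipschitz function equal to $l$ on $V_l$. Each such move from $u$ to $v$ has length $\iota(v)-\iota(u)$, so the coupling has cost $P\iota(y)-P\iota(x)$ and is optimal. Since $\Delta\iota=\theta_l$ on $V_l$, the claim follows from \eqref{eq:half}.
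\end{proof}

\begin{example}\label{ex:range}
Given $1\leq n<\delta$, put $s=\delta-n$, $a=\max\{n,s\}$ and $b=\min\{n,s\}$. Consider
\[
J(a+1,\,b,\,a,\,1,\,n,\,s,\,n+1).
\]
The degrees in the seven cliques are $\delta$, $\delta+a$, $\delta$, $a+n$, $\delta$, $\delta+n$, $\delta$, where $a+n=\max\{2n,\delta\}$. The edges between $V_4$ and $V_5$ form a cut of size $n$. Write $\kappa_i=\theta_i-\theta_{i+1}$. Then $\kappa_1,\kappa_6>0$, and
\begin{align*}
\kappa_2&=\frac{b-1}\delta-\frac1{\delta+a},&\kappa_3&=\frac{a-n}{a+n}-\frac{b-1}\delta,\\
\kappa_4&=-\frac{a-n}{a+n}-\frac{s-1}\delta,&\kappa_5&=\frac{s-1}\delta-\frac1{\delta+n}.
\end{align*}
If $s=1$, then $\kappa_3=\kappa_4=0$ and $\kappa_2=\kappa_5=-1/(2\delta-1)$. If $s\geq2$, then $\kappa_4=\Phi(n,\delta)\leq-1/\delta$ by \eqref{eq:Phi}, while $\kappa_3\geq\kappa_4$ and $\kappa_2,\kappa_5>-1/\delta$. In both cases the least edge curvature is $\Phi(n,\delta)$.
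\end{example}

\begin{example}\label{ex:core}
Let $n\geq3$. Delete from $J(n,1,n,1,n)$ all edges inside $V_3$, and write $V_2=\{u\}$ and $V_4=\{v\}$. The couplings in Lemma \ref{lem:join} still show that the edges meeting $V_1\cup V_5$ have positive curvature. For $w\in V_3$, transport $\mu_u$ to $\mu_w$ by moving the mass $\frac14$ on $V_1$ to $u$, the mass $\frac12$ at $u$ to $w$, and the mass $\frac14$ on $V_3$ to $v$. Every move has length $1$, so $\kappa(u,w)\geq0$. Likewise $\kappa(v,w)\geq0$.

This graph therefore has non-negative curvature and minimum degree $2$. Its $n$-core induces $2K_{n+1}$, with $u$ and $v$ in different components. Moreover, $k'(u,v)=n$ and $d_u=d_v=2n$. So the lower bounds in Theorem \ref{thm:core} and Corollary \ref{cor:degree} are both attained, whereas Theorem \ref{thm:LX} gives only $k'(u,v)\geq2$.
\end{example}

\begin{example}
The graph $J(\delta,1,\delta)$ has positive curvature and minimum degree $\delta$, and a min-cut separates the clique $V_1$ from the rest. So the second alternative in Theorem \ref{thm:positive} occurs. The graph $J(\delta,1,\delta,1,\delta)$ has non-negative curvature and a min-cut with sides of $\delta+1$ and $2\delta+1$ vertices. So positivity cannot be weakened to non-negativity in that theorem.
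\end{example}

\end{document}
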